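\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\title{Freezing Times of Zero-temperature Dynamics on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color the cells of an $m\times n$ torus black and white, and let each cell adopt the majority color of its neighbors at rate one, with ties settled by a fair coin. We prove that this process freezes in polynomial expected time from every configuration, and that its relaxation time is asymptotic to $nm(n+m)/\pi^2$. Thus, on the $L\times L$ torus the exponent is $3$, rather than the value $3.5$ suggested by simulations. We also prove two conjectures of Regnault, Schabanel, and Thierry on the fully asynchronous Minority automaton: it converges in polynomial time if both sides are even, and it can need exponential time if one side is odd. In three or more dimensions, reaching the final energy can take exponential time.
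\end{abstract}

\section{Introduction}
Take a finite graph whose nodes are black or white. In \emph{zero-temperature Glauber dynamics}, every node wakes up at rate one and adopts the color held by most of its neighbors; a tie is settled by a fair coin. This is the standard model of a ferromagnet that has been cooled suddenly. It also describes agents who gain from coordinating with their neighbors.

Other systems reward disagreement, for instance an antiferromagnet or a tissue whose cells inhibit each other. In the \emph{fully asynchronous Minority automaton} (Minority for short), at each step one uniformly random node takes the color which is less frequent among itself and its neighbors. On a bipartite graph the two models differ only in their tie rule, as one sees by exchanging the colors on one side of the bipartition~\cite{RST}.

How long do these processes run before they freeze? Each has an energy which never increases, but a tie leaves the energy unchanged. Hence, the process can wander for a long time in an exponentially large set of configurations of equal energy. Rouquier, Regnault, and Thierry~\cite{RRT} showed that this takes exponential time on certain trees.

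On the square lattice, the case of an isolated droplet is well understood. Fontes, Schonmann, and Sidoravicius~\cite{FSS} proved that a droplet of side $L$ disappears in time $\mathcal{O}(L^2)$, and Lacoin, Simenhaus, and Toninelli~\cite{LST} found its scaling limit. On a torus, however, domains can wind around, touch, and reconnect. Lipowski~\cite{Lip} observed an anomalously slow relaxation caused by stripes. Spirin, Krapivsky, and Redner~\cite{SKR} found that the long-time decay of the probability of not yet being frozen is governed by diagonal stripes. A diffusion heuristic suggests a time scale $L^3$ for such a stripe on the $L\times L$ torus, whereas the value drawn from simulations, and quoted in later work~\cite{BCP,DH}, is $L^{3.5}$. We are not aware of any earlier rigorous subexponential upper bound.

The same problem arose in the study of cellular automata. For Minority on a torus with $N$ cells and even sides, Regnault, Schabanel, and Thierry~\cite{RST} bounded the expected number of steps by $2N^{2N+1}$. They obtained a polynomial bound when the initial configuration is a checkerboard outside a suitable rectangle, and they conjectured that a polynomial bound holds for every initial configuration. They also conjectured that a specific configuration on a $(2k+1)\times 2k^3$ torus needs exponential time~\cite[Example 1]{RST}. For the even $L\times L$ torus, Gerin~\cite{Ger} reports a worst-case lower bound of $L^4\log L$ steps.

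We prove both conjectures and determine the relaxation time, including its constant. For the $m\times n$ torus with $4\le n\le m$ and $N=nm$ cells, our results are as follows.
\begin{itemize}
\item From a uniformly random start, the probability that Glauber dynamics is not frozen at time $t$ is $e^{-t/\tau+o(t)}$ as $t\to\infty$, and $\tau\sim nm(n+m)/\pi^2$ as $n\to\infty$. In particular, $\tau\sim 2L^3/\pi^2$ on the $L\times L$ torus.
\item From every configuration, Glauber dynamics freezes in expected time $\mathcal{O}(N^2m\log N)$. If $n$ and $m$ are even, Minority freezes in $\mathcal{O}(N^3m\log N)$ expected steps.
\item If exactly one of $n$ and $m$ is odd, Minority can need $e^{\Omega(n)}$ expected steps. (If both are odd, it never freezes~\cite{RST}.)
\end{itemize}
Furthermore, the polynomial bound is special to the plane. On $\Z_L^d$ with $d\ge3$, Glauber dynamics can need time $e^{\Omega(L^{d-1})}$ to reach its final energy.

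Section~\ref{sec:def} fixes the notation and reduces the first two results to an eigenvalue estimate, and Section~\ref{sec:ideas} outlines the arguments. The theorems are stated and proved in Section~\ref{sec:main}.

\subsection{Definitions and Preliminaries}
\label{sec:def}
Except in Section~\ref{sec:high}, we work on $\Z_m\times\Z_n$ with $4\le n\le m$ and $N=nm$. There are $n$ rows, each of length $m$. We draw the nodes as unit squares and call them \emph{cells}. The letters $c,C$ denote positive absolute constants, which may change from line to line. The notation $o(1)$ refers to $n\to\infty$ and is uniform in $m\ge n$.

A \emph{configuration} $\sigma$ colors each cell black or white. A \emph{wall} is a side shared by two cells of different colors, and the \emph{energy} $H(\sigma)\in[0,2N]$ is the number of walls. Fix $\alpha\in[1/2,1]$. In \emph{Glauber dynamics with tie rate $\alpha$}, a cell with three or four walls flips at rate $1$, a cell with two walls flips at rate $\alpha$, and no other cell flips. A flip of the first kind is a \emph{drop}; it lowers the energy by at least $2$. A flip of the second kind is a \emph{tie}; it preserves the energy, and its reverse is also a tie. The fair coin corresponds to $\alpha=1/2$. A configuration is \emph{frozen} if no cell can flip, and $T$ denotes the first time at which the process is frozen.

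In Minority, a selected cell flips if and only if at least two neighbors share its color. If $n$ and $m$ are even, exchange the colors of the cells $(i,j)$ with $i+j$ odd, and perform the steps at the times of a Poisson process of rate $N$. The result is Glauber dynamics with $\alpha=1$, and the expected number of steps is $N\,\mathbb{E}[T]$.

Let $\Omega$ be the set of configurations which are not frozen. For $f:\Omega\to\mathbb{R}$, put $\|f\|^2:=\sum_\sigma f(\sigma)^2$ and
\[
\E(f):=\alpha\sum_{\text{ties }\{\sigma,\sigma'\}}\big(f(\sigma)-f(\sigma')\big)^2+\sum_{\text{drops }\sigma\to\sigma'}f(\sigma)^2,
\qquad \lambda:=\min_{\|f\|=1}\E(f).
\]
For a flip $e=(\sigma\to\sigma')$, we write $\nabla_e f:=f(\sigma)-f(\sigma')$ if it is a tie and $\nabla_ef:=f(\sigma)$ if it is a drop. Since each tie has two directions and $\alpha\ge1/2$,
\begin{equation}
\label{eq:grad}
\sum_e(\nabla_ef)^2\le4\,\E(f).
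\end{equation}
The process is not reversible, but our first lemma shows that $\lambda$ controls it nevertheless. We call $\tau:=1/\lambda$ the \emph{relaxation time}.

\begin{lemma}
\label{lem:spectral}
Suppose that $\lambda>0$. From a uniformly random initial configuration, we have $\lim_{t\to\infty}t^{-1}\log\Pr[T>t]=-\lambda$. Furthermore,
\[
\frac1\lambda\le\max_\sigma\mathbb{E}_\sigma[T]\le\frac2\lambda\Big(1+N\log\frac{4N}\lambda\Big).
\]
\end{lemma}
\begin{proof}
The generator restricted to $\Omega$ is $Q=-S+J$, where $S$ is the symmetric matrix of the form $\E$ and $J$ is the $0/1$ matrix of the drops within $\Omega$. We have $\Pr_\sigma[T>t]=(e^{tQ}\mathbf{1})(\sigma)$.

For $w\ge1$, let $U$ be the diagonal matrix with entries $w^{H(\sigma)}$. It commutes with $S$. The matrix $U^{-1}JU$ has entries in $[0,w^{-2}]$, at most $N$ of which are non-zero in any row or column. Hence, its operator norm is at most $N/w^2$, and $\|U^{-1}e^{tQ}U\|\le e^{-(\lambda-N/w^2)t}$. Since $\|U\|\,\|U^{-1}\|\le w^{2N}$ and $\|\mathbf 1\|\le2^N$,
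\begin{equation}
\label{eq:tail}
\Pr\nolimits_\sigma[T>t]\le(2w^2)^N e^{-(\lambda-N/w^2)t}.
\end{equation}

As $\E(|f|)\le\E(f)$, there is a minimizer $f\ge0$. It satisfies $Sf=\lambda f$, so $Qf\ge-\lambda f$ and $e^{tQ}f\ge e^{-\lambda t}f$. At a configuration $\sigma$ which maximizes $f$, this gives $\Pr_\sigma[T>t]\ge e^{-\lambda t}$. The lower bound on the expectation follows. So does the limit, because $w$ in~\eqref{eq:tail} can be arbitrarily large. Finally, testing $\E$ on the indicator of one configuration shows that $\lambda\le N$. We may therefore take $w^2=2N/\lambda$, and we integrate the minimum of $1$ and the right-hand side of~\eqref{eq:tail}.
\end{proof}

Our target value for $\lambda$ is
\[
\lambda_*:=\frac{2\alpha\pi^2}{nm(n+m)}=\frac{\alpha\kappa\pi^2}{2N^2},\qquad\text{where}\quad\kappa:=\frac{4nm}{n+m}.
\]

\subsection{Proof Techniques and Some Insights}
\label{sec:ideas}
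\textbf{The slowest mode.} A diagonal stripe is bounded by two staircases. Flipping the cell in a corner of a staircase swaps a horizontal and a vertical step, so each staircase performs a symmetric exclusion process; see, e.g., Spohn~\cite{Spo}. In equilibrium, the two staircases have about $\kappa$ corners in total, half of them black. Thus, the black area behaves like a Brownian motion with variance $\alpha\kappa$ per unit time, killed at $0$ and $N$, whose principal eigenvalue is $\lambda_*$. This is a quantitative form of the diffusion picture of~\cite{SKR}. The difficulty is to show that nothing is slower. A general configuration may have many interfaces, which can wind many times and can reconnect without losing energy.

\textbf{Proof techniques.} We never follow an interface through a reconnection. If an interface makes a U-turn, then peeling off the line of cells inside the turn forces a drop within $m$ flips. The canonical path method~\cite{DS} converts this into an estimate with the factor $m^2$, which is much smaller than $1/\lambda_*$. We also need to control the places where two interfaces touch, and for them the factor $m^2$ would be too large. The main observation is that a contact point always lies at the end of a U-turn, and that its position can be read off from the adjacent line during the whole peeling. This improves the factor to $m$. What remains is a family of disjoint staircases. There we apply Barta's inequality~\cite{Bar} to a cosine of the area, and we count corners using the familiar two-particle computation for the exclusion process.

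\textbf{The role of parity.} Two parallel staircases meet in polynomial time because the area between them has no drift. In Minority on a torus with an odd side, a single staircase can exist alone. It can only get shorter after touching itself, and this requires a large deviation of its shape.

\section{Freezing Times}
\label{sec:main}
\subsection{Lower Bound on the Eigenvalue}
\label{sec:lower}
We show that a minimizer of $\E$ is concentrated on families of disjoint staircases, that these staircases rarely touch, and that on average they have at least about $\kappa$ corners. Theorem~\ref{thm:lower} combines these facts.

A \emph{frame} is an ordered pair $(a,b)$ of perpendicular unit lattice vectors; there are eight frames. A \emph{cap} starting at the cell $v$ with frame $(a,b)$ is a sequence $v,v+a,\dots,v+(k-1)a$ of $k\ge1$ cells of one color, such that $v-a$, $v+ka$, and all $v+ia+b$ for $0\le i<k$ have the other color. Notice that $k<m$. A \emph{thin stripe} is a row or column of one color such that both adjacent rows or columns have the other color. A \emph{crossing} is a $2\times2$ block colored like a checkerboard, and $X(\sigma)$ is the number of crossings in $\sigma$.

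\begin{lemma}
\label{lem:paths}
Every configuration with a crossing has a cap. Moreover, let $\mathcal B$ be the set of configurations with a cap or a thin stripe. For every $f:\Omega\to\mathbb{R}$,
\[
\sum_{\sigma\in\mathcal B}f(\sigma)^2\le32m^2\,\E(f)
\qquad\text{and}\qquad
\sum_{\sigma\in\Omega}X(\sigma)f(\sigma)^2\le32m\,\E(f).
\]
\end{lemma}
\begin{proof}
Given a cap in $\sigma$, flip $v,v+a,\dots$ in this order, and stop after the first drop. When its turn comes, the cell $v+ia$ differs from $v+(i-1)a$ and from $v+ia+b$, so its flip is a tie or a drop. The last cell of the cap also differs from $v+ka$, so a drop does occur. Given a thin stripe, flip two adjacent cells $v,v+a$ of it; this is a tie followed by a drop. In both cases we obtain a path of at most $m$ flips along which the values $\nabla_ef$ add up to $f(\sigma)$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:path}
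f(\sigma)^2\le m\sum_{e\text{ on the path}}(\nabla_ef)^2.
\end{equation}
Choose one path for each $\sigma\in\mathcal B$. A flip $e$ on the path, the frame, and the number $i$ of earlier flips determine $v$ and $\sigma$. Hence, each $e$ lies on at most $8m$ paths, and the first inequality follows from~\eqref{eq:grad} and~\eqref{eq:path}.

Now, write a crossing as $\{v,\,v-a,\,v+b,\,v-a+b\}$. Let $k\ge1$ be minimal such that the ordered pair $(v+ka,\,v+ka+b)$ is not colored like $(v,\,v+b)$. It exists because the pair $(v-a,\,v-a+b)$ is not. If $v+ka$ differs from $v$, there is a cap starting at $v$ with frame $(a,b)$. Otherwise, $v+ka+b$ differs from $v+b$, and there is a cap starting at $v+b$ with frame $(a,-b)$. After renaming the cells of the crossing, we may assume the first case. We assign the path of this cap to the crossing.

This path does not change the line $v+b+\Z a$. When it flips $v+ia$, the cells $v+b,\dots,v+ia+b$ have one color and $v-a+b$ has the other. Therefore, $i$ is determined by the flip and the frame, and so are $v$, $\sigma$, and the crossing. Each flip thus lies on at most $8$ of these paths. Summing~\eqref{eq:path} over all configurations and all their crossings gives the second inequality.
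\end{proof}

Direct each wall so that the black cell is on its left. At a vertex of the grid, $0$, $2$, or $4$ walls meet, and $4$ meet exactly at the center of a crossing. Hence, if there is no crossing, the walls form disjoint simple closed directed curves. A \emph{staircase} is such a curve which uses exactly one horizontal and exactly one vertical direction. Its left and right turns alternate. Since it is closed, it has at least $m$ horizontal and at least $n$ vertical steps, and it meets every line of the grid. Let $\M$ be the set of configurations without crossings whose walls form a non-empty family of staircases. Along a row, the vertical walls point alternately up and down, so each $\sigma\in\M$ has at least two staircases.

Let $\sigma\in\M$. No cell has three or more walls, since they would be consecutive on a curve and would include two opposite directions. The cell inside a turn of a staircase is called a \emph{corner}. It has exactly two walls, and it is black for a left turn and white for a right turn. Thus, $\M\subseteq\Omega$, and if $K(\sigma)$ denotes the number of corners, then exactly $K(\sigma)/2$ corners are black.

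Flipping a corner is a tie. It swaps the two steps of the turn, which moves the turning point to the opposite vertex $z$ of the cell. If $z$ lies on no curve of $\sigma$, the new configuration $\sigma'$ is in $\M$, and we write $\sigma'\sim\sigma$; this relation is symmetric. Otherwise, the flip creates a crossing centered at $z$, and we call the corner \emph{blocked}. Let $\beta(\sigma)$ be the number of blocked corners.

\begin{lemma}
\label{lem:reduce}
For every $f:\Omega\to\mathbb{R}$, we have
\[
\sum_{\sigma\in\Omega\setminus\M}f(\sigma)^2\le Cm^2\,\E(f)
\qquad\text{and}\qquad
\sum_{\sigma\in\M}\beta(\sigma)f(\sigma)^2\le Cm\,\E(f).
\]
\end{lemma}
\begin{proof}
For the first inequality, it suffices to show $\Omega\setminus\M\subseteq\mathcal B$. Suppose that $\sigma\in\Omega$ has no cap, and hence no crossing. Two consecutive turns of a curve to the same side would enclose a cap. Thus, every curve is a staircase or a straight line. A staircase meets every line of the grid, so the two kinds cannot coexist. If $\sigma\notin\M$, then all curves are straight and, being disjoint, parallel. As $\sigma$ is not frozen, some cell has two walls, and this cell lies in a thin stripe.

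If $e=(\sigma\to\sigma')$ flips a blocked corner, then $f(\sigma)^2\le2(\nabla_ef)^2+2f(\sigma')^2$, and the flipped cell belongs to a crossing of $\sigma'$. Each $\sigma'$ arises in this way at most $4X(\sigma')$ times. The second inequality follows from~\eqref{eq:grad} and Lemma~\ref{lem:paths}.
\end{proof}

To count corners, we view a staircase as a cyclic word in two letters. The following lemma is a short computation, which is given in the appendix, Section~\ref{app:word}.

\begin{lemma}
\label{lem:word}
Let $u,v\ge2$ and $\bar k:=2uv/(u+v-1)$. There is a function $g$ on the cyclic words with $u$ horizontal and $v$ vertical letters with the following property. If a word has $k$ adjacent pairs of different letters, then swapping any one of these pairs changes $g$ by at most $\bar k$ in absolute value, and these $k$ changes add up to $k-\bar k$.
\end{lemma}

\begin{lemma}
\label{lem:corners}
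If $\|f\|=1$, then $\sum_{\sigma\in\M}K(\sigma)f(\sigma)^2\ge\kappa\big(1-Cm^2\E(f)-2m\sqrt{\E(f)}\big)$.
\end{lemma}
\begin{proof}
For $\sigma\in\M$, let $\bar K(\sigma)$ be the sum of the numbers $\bar k$ of its staircases. There are at least two staircases, each with $u\ge m$ and $v\ge n$, so $\bar K(\sigma)\ge\kappa$. Moreover, $\bar K(\sigma')=\bar K(\sigma)$ whenever $\sigma'\sim\sigma$. Let $h(\sigma)$ be the sum of the values of $g$ on the staircases, divided by $\bar K(\sigma)$.

By Lemma~\ref{lem:word}, swapping the two letters at one corner changes this expression by at most $1$, and the changes over all corners add up to $K(\sigma)/\bar K(\sigma)-1$. Leaving out the blocked corners gives
\[
\sum_{\sigma'\sim\sigma}\big(h(\sigma')-h(\sigma)\big)\le\frac{K(\sigma)}\kappa-1+\beta(\sigma).
\]
Multiply by $f(\sigma)^2$ and sum over $\M$. Written as a sum over unordered pairs $\sigma\sim\sigma'$, the left-hand side becomes $-\sum(f(\sigma')^2-f(\sigma)^2)(h(\sigma')-h(\sigma))$. Each $\sigma$ is in at most $N$ pairs, so the absolute value of this sum is at most
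\[
\Big(\sum\big(f(\sigma')-f(\sigma)\big)^2\Big)^{1/2}\Big(\sum\big(f(\sigma')+f(\sigma)\big)^2\Big)^{1/2}\le\sqrt{2\E(f)}\,\sqrt{2N}\le2m\sqrt{\E(f)}.
\]
Therefore, $\kappa^{-1}\sum_\M Kf^2\ge\sum_\M f^2-\sum_\M\beta f^2-2m\sqrt{\E(f)}$, and Lemma~\ref{lem:reduce} finishes the proof.
\end{proof}

\begin{theorem}
\label{thm:lower}
For all $4\le n\le m$, we have $\lambda\ge c\lambda_*$ and $\lambda\ge(1-C/\sqrt n)\,\lambda_*$.
\end{theorem}
\begin{proof}
Let $\|f\|=1$ and $\E(f)=\lambda$. Set $\epsilon:=1/\sqrt n\le1/2$ and $\theta:=(1-\epsilon)\pi/N$. Let $A(\sigma)$ be the number of black cells, and define
\[
\phi(\sigma):=\cos\big(\theta(A(\sigma)-N/2)\big)\ge\sin(\epsilon\pi/2)\ge\epsilon.
\]
For real $x,y$ and $\rho>0$, we have $(x-y)^2\ge x^2(1-\rho)+y^2(1-1/\rho)$. Apply this with $\rho=\phi(\sigma')/\phi(\sigma)$ to each pair $\sigma\sim\sigma'$, and discard all other terms of $\E(f)$. We obtain
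\[
\lambda\ge\alpha\sum_{\sigma\in\M}f(\sigma)^2\sum_{\sigma'\sim\sigma}\Big(1-\frac{\phi(\sigma')}{\phi(\sigma)}\Big).
\]
Half of the corner flips increase $A$ by one, and half decrease it by one. If no corner were blocked, the inner sum would thus be equal to $K(\sigma)(1-\cos\theta)$. Each missing term has absolute value at most $\theta/\epsilon\le\pi\epsilon/m$. By Lemma~\ref{lem:reduce},
\[
\lambda\ge\alpha(1-\cos\theta)\sum_{\sigma\in\M}K(\sigma)f(\sigma)^2-C\epsilon\lambda.
\]
Since $1-\cos\theta\ge\frac{\theta^2}2\big(1-\frac{\theta^2}{12}\big)$, we have $\alpha\kappa(1-\cos\theta)\ge(1-\epsilon)^3\lambda_*$. Now, Lemma~\ref{lem:corners} yields
\[
(1+C\epsilon)\,\lambda\ge(1-\epsilon)^3\lambda_*\,\big(1-Cm^2\lambda-2m\sqrt\lambda\big).
\]
Notice that $m^2\lambda_*\le2\pi^2\epsilon^2$. If the last factor is at least $1/2$, then $\lambda\ge c\lambda_*$. If it is not, then $m^2\lambda\ge c$, and again $\lambda\ge c\lambda_*$. For the second claim we may assume $\lambda\le\lambda_*$, and then the last factor is at least $1-C\epsilon$.
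\end{proof}

Together with Lemma~\ref{lem:spectral}, the bound $\lambda\ge c/(Nm)$ proves the first conjecture of~\cite{RST}.

\begin{corollary}
From every configuration, Glauber dynamics satisfies $\mathbb{E}[T]\le CN^2m\log N$. If $n$ and $m$ are even, then from every configuration Minority freezes after at most $CN^3m\log N$ steps in expectation.
\end{corollary}

\subsection{Upper Bound on the Eigenvalue}
\label{sec:upper}
We build a test function on diagonal stripes with nearly straight boundaries. Let $\X(p,q)$ be the set of non-decreasing sequences $x:\Z\to\Z$ with $x_{j+p}=x_j+q$ for all $j$. The \emph{shape} of $x$ is $(x_1-x_0,\dots,x_p-x_{p-1})$, a composition of $q$ into $p$ non-negative parts. A \emph{move} adds $1$, or adds $-1$, to all $x_j$ in one residue class modulo $p$, provided that the sequence stays non-decreasing. The \emph{deviation}
\[
D(x):=\frac1q\max_j\Big|x_j-x_0-\frac{jq}p\Big|
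\]
depends only on the shape, and a move changes it by at most $1/q$. The next lemma is proved in the appendix, Section~\ref{app:flat}.

\begin{lemma}
\label{lem:flat}
Let $2\le p\le2q$ and $\delta>0$. For a uniformly random shape, $\Pr[D>\delta]\le2p\,e^{-\delta^2p/9}$.
\end{lemma}

\begin{theorem}
\label{thm:sharp}
We have $\lambda=(1+o(1))\lambda_*$. That is, $\tau=(1+o(1))\,nm(n+m)/(2\alpha\pi^2)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:lower}, only the upper bound on $\lambda$ remains. Fix $0<\delta<1/50$ and a non-zero smooth function $s:\mathbb{R}\to[0,1]$ supported in $[20\delta,1-20\delta]$, and let $n$ be large. We consider pairs $(x,y)\in\X(n,m)^2$, where $(x,y)$ is identified with $(x+m,y+m)$. Put
\[
A:=\sum_{j=1}^n(y_j-x_j)\qquad\text{and}\qquad F(x,y):=s(A/N)\,\psi(D(x))\,\psi(D(y)),
\]
where $\psi$ equals $1$ on $[0,2\delta]$, equals $0$ on $[3\delta,\infty)$, and is linear in between.

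Suppose that $F(x,y)\ne0$. Each $y_j-x_j$, and hence also their average $A/n$, is within $6\delta m$ of $y_0-x_0$. Therefore, $14\delta m\le y_0-x_0\le m-14\delta m$, and for all $j$,
\begin{equation}
\label{eq:sep}
\min\{y_j-x_{j+2},\;x_j+m-y_{j+2}\}\ge8\delta m-2m/n\ge3.
\end{equation}
Let $\sigma(x,y)$ be the configuration whose black cells are the $(i,j)$ with $x_j<i\le y_j$. By~\eqref{eq:sep}, such a cell has a white neighbor in row $j+1$ if and only if $i\le x_{j+1}$, and in row $j-1$ if and only if $i>y_{j-1}$; these two cases exclude each other. Thus, the black cells which can flip are $(x_j+1,j)$ when $x_j<x_{j+1}$, and $(y_j,j)$ when $y_{j-1}<y_j$, and each of them has exactly two walls. The same applies to the white cells, with $(y,x+m)$ in place of $(x,y)$.

Hence, $\sigma(x,y)$ has no drop, and its ties are exactly the moves of $x$ and of $y$. For pairs in the support of $F$ or one move away from it, we have $0<y_j-x_j<m$ and all parts of the shapes are less than $m$, so the configuration determines the pair. Set $f(\sigma(x,y)):=F(x,y)$ for these pairs and $f:=0$ elsewhere. Then $\|f\|^2=\sum F^2$, and $\E(f)/\alpha$ is the sum of the squared increments of $F$ over all moves which increase $A$.

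A pair is specified by two shapes, by $x_0\in\Z_m$, and by $y_0-x_0\in\Z$. Let $Z$ be the number of choices for the shapes and $x_0$. As $y_0-x_0$ varies, $A/N$ runs through an arithmetic progression with difference $1/m$. By Lemma~\ref{lem:flat},
\[
\|f\|^2=(1+o(1))\,Zm\int s^2.
\]
The number of moves which increase $A$ is the number of positive parts in the two shapes. It is at most $2n$, and its mean is $2nm/(n+m-1)$. The increment of $F$ along such a move is at most
\[
\Big|s\Big(\frac{A+1}N\Big)-s\Big(\frac AN\Big)\Big|+\frac{s(A/N)}{\delta m}\,\mathbf 1\big[\max\{D(x),D(y)\}>\delta\big]
\]
in absolute value. The squares of the first terms add up to
\[
(1+o(1))\,Zm\cdot\frac{2nm}{n+m}\cdot\frac1{N^2}\int(s')^2,
\]
which is of order $Zm/(nm^2)$. The squares of the second terms add up to at most $Zm\cdot8n^2e^{-\delta^2n/9}/(\delta m)^2$, which is negligible in comparison. By the triangle inequality in $\ell^2$,
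\[
\lambda\le\frac{\E(f)}{\|f\|^2}\le(1+o(1))\,\lambda_*\,\frac{\int(s')^2}{\pi^2\int s^2}.
\]
The last fraction can be made arbitrarily close to $1$ by taking $\delta$ small and $s$ close to $\sin(\pi t)$ in $H^1_0(0,1)$.
\end{proof}

\subsection{One Odd Side}
\label{sec:odd}
We now prove the second conjecture of~\cite{RST}. In this section, a wall is a side shared by two cells of the \emph{same} color. With this convention, a selected cell flips in Minority if and only if it has at least two walls, and the flip toggles its four sides.

Suppose that exactly one of $n$ and $m$ is odd. Let $(a,b):=(1,2)$ if $n$ is odd and $(a,b):=(2,1)$ if $m$ is odd, and set $p:=bn$ and $q:=am$. For $x\in\X(p,q)$, consider the infinite staircase in the plane which crosses row $j$ between the cells $(x_j,j)$ and $(x_j+1,j)$. Its projection $\Gamma(x)$ to the torus is a closed curve.

Assume that $D(x)\le1/50$ and that $n$ is large. The affine function $\xi(i,j):=i-x_0-jq/p$ satisfies $|\xi|\le qD(x)+q/p+1\le m/10$ on the infinite staircase, and it varies by at most $1+q/p\le m/10$ on a cell. A translation by $(km,ln)$ with $k,l\in\Z$ changes $\xi$ by $m(kb-la)/b$. If this is zero, the translation preserves the staircase; otherwise, it changes $\xi$ by at least $m/2$. Hence, no cell touches two different lifts of $\Gamma(x)$. In particular, $\Gamma(x)$ is simple, and the only cells with two or more sides on it are those inside its turns.

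The curve $\Gamma(x)$ crosses each row $b\equiv m$ times and each column $a\equiv n$ times (modulo $2$). Therefore, every cycle of the torus graph contains an even number of edges which are not crossed by $\Gamma(x)$, and there is a configuration whose set of walls is $\Gamma(x)$. By the previous paragraph, its possible flips are exactly the moves of $x$. The example of~\cite{RST} is a straight line wrapped twice around the short odd side, that is, $x_j=\lfloor jq/p\rfloor$ with $n=2k+1$ and $m=2k^3$.

\begin{theorem}
Let exactly one of $n\le m$ be odd, let $n$ be large, and let $D(x)\le1/250$. From a configuration whose set of walls is $\Gamma(x)$, Minority needs at least $e^{cn}$ steps in expectation to freeze.
\end{theorem}
\begin{proof}
Put $\delta:=1/250$ and select each cell at rate one. Let $x(t)$ be the chain on $\X(p,q)$, started from $x$, in which each residue class performs each of the updates
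\[
x_j\leftarrow\min\{x_j+1,x_{j+1}\}\qquad\text{and}\qquad x_j\leftarrow\max\{x_j-1,x_{j-1}\}
\]
at rate one. Until $D(x(t))$ first exceeds $5\delta$, the walls of Minority evolve as $\Gamma(x(t))$, and the process is not frozen.

Run a second copy $y(t)$ with the same clocks, starting from a uniformly random shape and $y_0=x_0$. The rates between shapes are symmetric, so the shape of $y(t)$ is stationary. Its total jump rate is at most $2p$. By Lemma~\ref{lem:flat}, the probability that $D(y(t'))>\delta$ for some $t'\le t$ is at most $(1+2pt)\cdot2pe^{-\delta^2p/9}$. For $t=2e^{cn}$ with $c$ small, this is below $1/2$.

Both updates are monotone and commute with adding a constant. Hence, $\max_j|x_j(t')-y_j(t')|$ is non-increasing in $t'$. If $D(y(t'))\le\delta$ throughout $[0,t]$, this maximum is at most $2\delta q$ initially and thus always, which gives $D(x(t'))\le5\delta$ throughout $[0,t]$. So the expected freezing time is at least $e^{cn}$, and the expected number of steps is $N$ times as large.
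\end{proof}

\subsection{Higher Dimensions}
\label{sec:high}
On $\Z_L^d$, a cell flips at rate $1$ if more than $d$ of its neighbors have the other color (a drop), and at rate $\alpha$ if exactly $d$ do (a tie). For $d\ge3$, ties may continue forever, so we consider the time of the last drop. Olejarz, Krapivsky, and Redner~\cite{OKR} argued heuristically that late drops for $d=3$ occur when two fluctuating regions expand until they touch. We turn their mechanism into a worst-case bound in all dimensions. In this section, $c$ may depend on $d$.

\begin{theorem}
Let $d\ge3$ and let $L$ be large. There is a configuration on $\Z_L^d$ from which the expected time of the last drop is at least $e^{cL^{d-1}}$.
\end{theorem}
\begin{proof}
Split $\Z_L$ into consecutive arcs $I_0,\dots,I_4$ of length at least $2$, with $|I_1|=|I_3|=k:=\lfloor L/4\rfloor$ and $|I_2|=2$. The \emph{type} $s\in\{0,\dots,4\}^d$ of a cell lists the arcs which contain its coordinates; indices of $s$ are read modulo $d$. Let $B$ and $B'$ be the cubes formed by the types in $\{1,2\}^d$ and in $\{2,3\}^d$. Let $P$ consist of the cells whose type satisfies, for some $i$, one of the following:
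\begin{itemize}
\item[(P1)] $s_i=0$, the entry $s_{i+1}$ is arbitrary, and all other entries are in $\{1,2\}$;
\item[(P2)] $s_i=4$, the entry $s_{i-1}$ is arbitrary, and all other entries are in $\{2,3\}$.
\end{itemize}
Let $W$ consist of the cells whose type satisfies one of the following:
\begin{itemize}
\item[(W1)] $s\in\{1,2,3\}^d$, and $s$ contains both a $1$ and a $3$;
\item[(W2)] for some $i$, we have $s_{i-2}=1$ and $s_{i-1}=3$, the entry $s_i$ is arbitrary, and all other entries are in $\{1,2,3\}$.
\end{itemize}
Both sets avoid $B\cup B'$. They are also disjoint: a type in $W$ with $s_i\in\{0,4\}$ has $s_{i-1}=3$ and $s_{i-2}=1$, which for $d\ge3$ rules out (P1) and (P2) for this $i$.

Color $P$ black and $W$ white. In each of the $d$ directions, every cell has a neighbor of its own type. Moreover, every cell of $P$ or $W$ has a direction in which both of its neighbors lie in the same set. For (P1), (P2), and (W2), this is the direction of the arbitrary entry. For (W1), it is the direction of an entry $2$; if there is no such entry, the type also satisfies (W2). Thus, each of these cells has at least $d+1$ neighbors in its own set, and $P\cup W$ never changes color. For a cell of $B\setminus B'$, any lower neighbor outside $B$ is in $P$, and any upper neighbor outside $B$ is in $W$. The same holds for $B'\setminus B$, with lower and upper exchanged. All neighbors of $B\cap B'$ lie in $B\cup B'$. Hence, the process in $B\cup B'$ is autonomous, and the cells outside $B\cup B'\cup P\cup W$ may be colored arbitrarily.

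Let the black cells of $B\cup B'$ be $Y\cup Y'$, where $Y$ is a down-set of $B$ and $Y'$ is an up-set of $B'$ in the coordinatewise order. Call $Y$ \emph{large} if it contains $I_1^d$, and $Y'$ large if it contains $I_3^d$. While neither is large, no black cell lies in or next to $B\cap B'$. The possible flips in $B\cup B'$ are then ties, and they add or remove one cell so as to keep $Y$ a down-set and $Y'$ an up-set. Until one of them becomes large, $Y$ and $Y'$ therefore evolve as two independent chains with symmetric rates, for which the uniform distributions are stationary.

Put $\ell:=k+2$. The cube $B$ has an antichain of size at least $\ell^{d-1}/d$, and thus at least $2^{\ell^{d-1}/d}$ down-sets. A large down-set is determined by its intersections with the $2d$ hyperplanes on which one coordinate takes a fixed value in $I_2$. Hence, there are at most $(\ell+1)^{2d\ell^{d-2}}$ large down-sets. Starting from uniform $Y$ and $Y'$, the probability that one of them is large at some time in $[0,t]$ is consequently at most $2(1+L^dt)e^{-cL^{d-1}}$. With a smaller $c$, there is thus a start, with neither set large, from which no drop occurs in $B\cup B'$ before time $2e^{cL^{d-1}}$ with probability at least $1/2$.

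It remains to show that a drop does occur in $B\cup B'$ almost surely. The state space is finite and ties can be reversed, so it suffices that a drop is reachable from the start. Flip the white cells of $B$ in increasing order, and then the white cells of $B'$ in decreasing order. Each of them has at least $d$ black neighbors when its turn comes. A cell of $B'\setminus B$ next to $B\cap B'$ is white at the start and has at least $d+1$ black neighbors at its turn, so its flip is a drop.
\end{proof}

\section{Future Work}
We determined the relaxation time asymptotically, but not the worst-case expected freezing time. On the $L\times L$ torus with $\alpha=1/2$, our bounds place the latter between $(2/\pi^2-o(1))L^3$ and $\mathcal{O}(L^5\log L)$. We expect the answer to be $(1/4+o(1))L^3$, which is the value that the Brownian picture of Section~\ref{sec:ideas} gives for a diagonal stripe covering half of the torus.

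Theorem~\ref{thm:sharp} gives the rate at which the survival probability decays, but not its prefactor. Simulations indicate that a random start produces a diagonal stripe in about $4\%$ of the runs~\cite{SKR}. Can one prove that this probability stays bounded away from zero as $L$ grows?

Finally, Regnault, Schabanel, and Thierry~\cite{RST} also expect polynomial convergence when at each step every cell is updated with a sufficiently small constant probability. Simultaneous updates of adjacent cells can raise the energy, so our argument does not cover this regime.

\appendix
\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:word}}
\label{app:word}
Let $\ell:=u+v$. Let $R\subset\Z_\ell$ be the set of positions of the rarer letter (the vertical one if $u=v$), and put $r:=|R|$. The function $G(i):=i(\ell-i)$ for $0\le i<\ell$ is an even function on $\Z_\ell$. Define
\[
g:=-\frac1{\ell-1}\sum_{\{i,j\}\subseteq R}G(i-j).
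\]
Swapping two different adjacent letters moves one element of $R$ by one position. This changes $r-1$ terms, each by at most $\ell-1$, so $g$ changes by at most $r\le\bar k$.

Next, fix a pair $\{i,j\}\subseteq R$, and add up the changes of $G(i-j)$ under all $\ell$ transpositions of adjacent positions. If $i$ and $j$ are not adjacent, the sum is twice a second difference of $G$, that is, $-4$. If they are adjacent, it is $2(G(2)-G(1))=-4+2(\ell-1)$. The set $R$ consists of $k/2$ arcs and thus contains $r-k/2$ adjacent pairs. Therefore, the changes of $g$ add up to
\[
-\frac1{\ell-1}\Big(-2r(r-1)+2(\ell-1)\Big(r-\frac k2\Big)\Big)=k-\frac{2r(\ell-r)}{\ell-1}=k-\bar k.
\]
A transposition of two equal letters does not change the word, so only the $k$ swaps of different letters contribute. \qed

\subsection{Proof of Lemma~\ref{lem:flat}}
\label{app:flat}
We use Hoeffding's inequality for sampling without replacement~\cite{Hoe}: the number of marked elements in a uniformly random subset of size $r$ exceeds its mean by at least $\eta r$ with probability at most $e^{-2\eta^2r}$.

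Let $\ell:=p+q-1\le3q$. For a uniformly random shape, $R:=\{x_j-x_0+j:1\le j<p\}$ is a uniformly random subset of $\{1,\dots,\ell\}$ of size $p-1$. Fix $1\le j<p$ and put $t:=j(p+q)/p-\delta q$. If $x_j-x_0<jq/p-\delta q$, then $R$ has at least $j$ elements in $[1,t]$; in particular, we may assume $t>0$. Since $(p-1)(p+q)\le p\ell$, the expected number of such elements is at most
\[
\frac{(p-1)t}\ell\le j-\frac{\delta(p-1)}3.
\]
Hence, this event has probability at most $e^{-2\delta^2(p-1)/9}\le e^{-\delta^2p/9}$. Reversing the order of the parts gives the same bound for the event $x_j-x_0>jq/p+\delta q$. A union bound over $j$ completes the proof. \qed

\end{document}
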